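\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Fix}{Fix}

\title[Automorphisms with $4n-1$ fixed points at infinity]
{The J\"ager--Lustig automorphisms and their fixed points at infinity:
an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For each $n\ge 3$, J\"ager and Lustig found an automorphism of the free
group $F_n$ which is irreducible with irreducible powers, fixes no
non-trivial element, and has exactly $2n-1$ attracting and $2n$ repelling
fixed points on $\partial F_n$. Their theorem is proved here by following
the cancellation in reduced words through two iterations. The proof uses
no index inequality, $\mathbb R$--trees, laminations or train track theorems.
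\end{abstract}

\maketitle

\section{Introduction}

An automorphism $\varphi$ of the free group $F_n$ extends to a
homeomorphism, also written $\varphi$, of the space $F_n\cup\partial F_n$
of finite and infinite reduced words. A fixed point $X\in\partial F_n$ is
\emph{attracting} if $\varphi^m(W)\to X$ for all $W$ in a neighbourhood of
$X$ in this space, and \emph{repelling} if it is attracting for
$\varphi^{-1}$. When the fixed subgroup $\Fix(\varphi)$ is trivial, the
index inequality of Gaboriau, Jaeger, Levitt and Lustig \cite{GJLL} allows
at most $4n$ fixed points at infinity. By work of Guirardel \cite{Gu} the
bound drops to $4n-1$ if $\varphi$ is also \emph{irreducible with
irreducible powers (iwip)}, that is, if no positive power of $\varphi$
preserves the conjugacy class of a non-trivial proper free factor.

Answering a question of Levitt, J\"ager and Lustig \cite{JL} showed that
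$4n-1$ is attained. Let $a_1,\dots,a_n$ be a basis of $F_n$ and put
$p_k=a_1a_2\cdots a_k$. Their example $\alpha=\alpha_n$ is
\[
\alpha(a_1)=p_n,\qquad \alpha(a_k)=a_kp_k\quad(2\le k\le n).
\]

\begin{theorem}[J\"ager--Lustig]\label{main}
Let $n\ge3$ and $t\ge1$. Then $\alpha^t$ is an iwip automorphism with
trivial fixed subgroup. It has exactly $4n-1$ fixed points on
$\partial F_n$, of which $2n-1$ are attracting and $2n$ are repelling.
\end{theorem}

The proof in \cite{JL} combines a search for Nielsen paths, in the sense
of Bestvina and Handel \cite{BH}, with a bound of Cohen and Lustig
\cite{CL}, the index inequality, and an irreducibility criterion proved by
means of $\mathbb R$--trees. Today that criterion can be replaced by those
of Pfaff \cite{Pf} or Kapovich \cite{Ka} (see also Mutanguha \cite{Mu}),
which rest on laminations \cite{BFH}. This gives the shortest earlier
route to the theorem that we know of, and it still needs the index
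inequality to count the repelling points. For a given positive primitive
automorphism, the index can also be computed by an algorithm of Jullian
\cite{Ju}.

We determine instead the limits of all forward and backward orbits in
$F_n$. The main new step is a change of basis after which $\alpha^{-1}$ is
positive and, like $\alpha$, causes cancellation at only one pair of
letters. The fixed subgroup and the fixed points of all powers are then
found at once, and irreducibility follows from a pigeonhole argument.
Apart from textbook facts on free groups, the only result we quote is the
bounded cancellation lemma. The ideas taken from earlier work are credited
where they appear and in the last section.

Throughout, $n\ge3$. Given a basis, a possibly empty word is
\emph{positive} if it contains no inverse of a basis element, and
\emph{negative} if its inverse is positive. A \emph{syllable} of a reduced
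word is a maximal non-empty positive or negative subword. An automorphism
is \emph{positive} if the images of the basis elements are positive; we
call these images its \emph{blocks}.

\section{The attracting fixed points of $\alpha$}\label{attr}

The block $\alpha(a_k)$ begins and ends with $a_k$, except that
$\alpha(a_1)$ ends with $a_n$. So for each of the $2n-1$ letters
$y\ne a_1^{-1}$, the word $\alpha^m(y)$ is a proper prefix of
$\alpha^{m+1}(y)$. The limits
\[
\alpha^\infty(y)=\lim_{m\to\infty}\alpha^m(y)\qquad(y\neq a_1^{-1})
\]
are fixed by $\alpha$, and they have distinct first letters. For the
remaining letter we have $\alpha^m(a_1^{-1})\to\alpha^\infty(a_n^{-1})$.

Call a reduced word \emph{$\alpha$--legal} if it contains neither
$a_1a_n^{-1}$ nor $a_na_1^{-1}$. When $\alpha$ is applied letter by letter
to such a word, nothing cancels. The result is again $\alpha$--legal,
because no block ends with $a_1$. To deal with other words we use the
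following observation.

\begin{lemma}\label{syl}
Let $\varphi$ be a positive automorphism. Every forward $\varphi$--orbit
in $F_n$ contains a word $w$ such that, for all $m\ge0$, no syllable of
$\varphi^m(w)$ has its image cancelled completely in $\varphi^{m+1}(w)$.
Thus cancellation takes place only between images of adjacent syllables.
\end{lemma}

\begin{proof}
If $v$ has syllables $v_1,\dots,v_r$, then $\varphi(v)$ reduces to
$v_1'\cdots v_r'$, where $v_i'$ is a subword of $\varphi(v_i)$. This word
has at most $r$ syllables, and fewer if some $v_i'$ is empty. So choose
$w$ in the orbit with the fewest syllables.
\end{proof}

\begin{proposition}\label{forward}
Every $w\ne1$ has an $\alpha$--legal iterate $\alpha^m(w)$. Consequently
$\alpha^m(w)$ converges to one of the $2n-1$ points $\alpha^\infty(y)$.
\end{proposition}

\begin{proof}
We may take $w$ as in Lemma~\ref{syl}, and we show that $\alpha^2(w)$ is
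$\alpha$--legal. Let $U$ be a positive syllable of $\alpha(w)$ which is
followed by a negative syllable $V^{-1}$. It suffices to show that, once
the longest common suffix of $\alpha(U)$ and $\alpha(V)$ is removed,
neither word ends with $a_1$.

This is clear if nothing is removed. Otherwise, by symmetry, $U=Pa_1$ and
$V=Qa_n$, so that
\[
\alpha(UV^{-1})=\alpha(P)\,a_n^{-1}\,\alpha(Q)^{-1}.
\]
Now $U$ is a subword of a product of blocks, and in such a product $a_1$ is
always followed by $a_2$. Hence $P$ does not end with $a_1$.

\smallskip\noindent\textbf{Case 1}\quad $P$ does not end with $a_n$.
Then $\alpha(P)$ ends with neither $a_n$ nor $a_1$, and we are done.

\smallskip\noindent\textbf{Case 2}\quad $P$ ends with $a_n$.
Then $\alpha(P)a_n^{-1}$ reduces to a positive word ending with
$a_np_{n-1}$, whose last letter is $a_{n-1}\ne a_1$. If $Q$ does not end
with $a_{n-1}$, then $\alpha(Q)$ ends with neither $a_{n-1}$ nor $a_1$,
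and we are done. If it does, then $\alpha(Q)$ ends with $a_{n-1}p_{n-1}$,
and the cancellation stops at $a_na_{n-1}^{-1}$.
\end{proof}

\section{The repelling fixed points of $\alpha$}\label{rep}

We invert $\alpha$ as in \cite{JL}. Put $x=a_1^{-1}$ and
\[
u_n=x,\qquad u_{k-1}=a_ku_k^2\quad(2\le k\le n).
\]
Descending induction gives $\alpha(u_k)=p_k^{-1}$. Hence $\alpha$ is
surjective, so it is an automorphism, and its inverse $\beta$ satisfies
$\beta(x)=u_1$ and $\beta(a_k)=a_ku_k$ for $k\ge2$.

For the rest of this section all words are written in the new basis
\[
b_1=xa_2^{-1},\qquad b_k=a_ka_{k+1}^{-1}\quad(1<k<n),\qquad b_n=a_n .
\]
In this basis
\[
x=b_1\cdots b_n,\qquad a_k=b_k\cdots b_n\quad(k\ge2),\qquad
d:=a_2a_3\cdots a_n
\]
are positive words, and the recursion for the $u_k$ gives
\begin{equation}\label{blocks}
\begin{aligned}
\beta(b_1)&=a_2\,u_2\,a_2^{-1},\\
\beta(b_k)&=a_k\,a_{k+1}\,u_{k+1}\,a_{k+1}^{-1}\qquad(1<k<n),\\
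\beta(b_n)&=a_n\,x .
\end{aligned}
\end{equation}
For $n=3$, with $k$ standing for $b_k$, this reads $1\mapsto2331231$,
$2\mapsto23312$, $3\mapsto3123$. For all $n\ge3$ we have:

\begin{enumerate}
\item[(B1)] $\beta$ is positive, with blocks of length at least $2$. The
block $\beta(b_k)$ begins and ends with $b_k$, except that $\beta(b_1)$
begins with $b_2$.
\item[(B2)] Within a block, every $b_1$ is preceded by $b_n$, and every
non-initial $b_2$ is preceded by $b_1$.
\item[(B3)] Both $\beta(b_1)$ and $\beta(b_2)$ begin with $db_1b_2$.
\end{enumerate}

Indeed, for $j\ge2$ the word $u_j$ is a product of factors
$x,a_3,\dots,a_n$ which begins with $a_{j+1}\cdots a_nx$ and ends with
$x$. For $k<n$, the final $a_{k+1}^{-1}$ in $\beta(b_k)$ just shortens
this last $x$ to $b_1\cdots b_k$. This gives (B1). Property (B2) holds
because every factor of a block other than the last ends with $b_n$, while
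$x$ is never the first factor and $a_2$ can only be the first. Finally,
$\beta(b_2)=a_2a_3u_3a_3^{-1}$ begins with $db_1b_2$, and it is a prefix
of $\beta(b_1)=a_2a_3u_3u_3a_2^{-1}$. This gives (B3).

As in Section~\ref{attr}, (B1) yields $2n-1$ distinct fixed points
\[
\beta^\infty(y)=\lim_{m\to\infty}\beta^m(y)\qquad(y\ne b_1),
\]
and $\beta^m(b_1)\to\beta^\infty(b_2)$. Call a reduced word
\emph{$\beta$--legal} if it contains neither $b_1^{-1}b_2$ nor
$b_2^{-1}b_1$. Such a word is mapped without cancellation to a
$\beta$--legal word. If it is non-trivial, its orbit therefore converges
to some $\beta^\infty(y)$.

There is one more fixed point. Since $x^{-1}d=p_n=\alpha(x^{-1})$, we have
$\beta(x^{-1}d)=x^{-1}$. Together with $\beta(b_n)=b_nx$ this gives
\begin{equation}\label{betad}
\beta(d)=\beta(x)x^{-1}=\beta(b_1\cdots b_{n-1})\,b_n .
\end{equation}
By (B3), $\beta(b_1)=db_1s$ with $s$ positive and non-empty. So the
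reduced word $N=x^{-1}db_1$ satisfies $\beta(N)=x^{-1}\beta(b_1)=Ns$, and
\[
Z=\lim_{m\to\infty}\beta^m(N)=N\,s\,\beta(s)\,\beta^2(s)\cdots
\]
is fixed. It contains letters of both signs, so it differs from all the
$\beta^\infty(y)$.

\begin{proposition}\label{backward}
For every $w\ne1$, the sequence $\beta^m(w)$ converges to $Z$ or to one of
the $2n-1$ points $\beta^\infty(y)$.
\end{proposition}

\begin{proof}
We may take $w$ as in Lemma~\ref{syl}. Let $v$ be the prefix of $w$ which
ends with the first positive syllable, or $v=w$ if $w$ is negative. As
$\beta$ preserves the last letter of a positive word, nothing ever cancels
at the right end of a positive syllable. So $\beta^m(v)$ is a prefix of
$\beta^m(w)$ for all $m$, and it suffices to treat $v$.

We may assume that $\beta^2(v)$ is not $\beta$--legal. Then neither is
$\beta(v)$. Since $v=U^{-1}V$ with $U,V$ positive, there is a sign
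$\varepsilon=\pm1$ with
\[
\beta(v)^{\varepsilon}=P^{-1}Q,
\]
where $P$ and $Q$ are positive and begin with $b_1$ and $b_2$
respectively. If $C$ is the longest common prefix of $\beta(U)$ and
$\beta(V)$, then $CP$ and $CQ$ are products of blocks.

\smallskip\noindent\textbf{Step 1}\quad \emph{$Q$ begins with $db_1$.}
By (B2) applied to $CP$, the word $C$ ends with $b_n$. By (B2) applied to
$CQ$, the first letter $b_2$ of $Q$ then starts a block. This block is
$\beta(b_1)$ or $\beta(b_2)$, and (B3) applies.

\smallskip\noindent\textbf{Step 2}\quad \emph{$P$ begins with $x$.}
Otherwise $P=b_1\cdots b_kR$, where $1\le k<n$ and $R$ does not begin with
$b_{k+1}$. By (B2), $R$ does not begin with $b_1$ either. So by (B1),
$\beta(R)$ begins with neither of these two letters. On the other hand,
Step~1 and \eqref{betad} show that
$\beta(Q)=\beta(b_1\cdots b_k)\,b_{k+1}S$ with $S$ positive. Thus
\[
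\beta^2(v)^\varepsilon=\beta(R)^{-1}\,b_{k+1}S
\]
is reduced as written and $\beta$--legal, contrary to our assumption.

\smallskip
We now know that $\beta(v)^\varepsilon=P_0^{-1}NQ_0$ with $P_0,Q_0$
positive. For $m\ge1$ it follows that
\[
\beta^{m+1}(v)^\varepsilon
=\beta^m(P_0)^{-1}\;N\,s\,\beta(s)\cdots\beta^{m-1}(s)\;\beta^m(Q_0),
\]
and this is reduced as written. If $\varepsilon=1$ and $P_0$ is empty,
then $\beta^m(v)\to Z$. In all other cases $\beta^{m+1}(v)$ begins with
$\beta^{m-1}(y)$ for a negative letter $y$ independent of $m$, and
$\beta^m(v)\to\beta^\infty(y)$.
\end{proof}

\section{The fixed subgroup of $\alpha^t$}

By Proposition~\ref{forward}, every $w\ne1$ has an infinite
$\alpha$--orbit. Hence
\begin{equation}\label{fix}
\Fix(\alpha^t)=\{1\}\qquad\text{for all }t\ge1 .
\end{equation}
This forces every fixed point at infinity to be attracting or repelling.
That implication is a special case of \cite[Proposition~I.1]{GJLL}, and we
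include the short argument.

It uses the \emph{bounded cancellation lemma} (see Cooper \cite{Co}): for
any automorphism $\varphi$ and any basis there is a constant $B$ such
that, whenever $u$ is a finite prefix of a finite or infinite reduced word
$W$, all but the last $B$ letters of $\varphi(u)$ form a prefix of
$\varphi(W)$.

\begin{lemma}\label{dich}
Let the automorphism $\varphi$ fix $X\in\partial F_n$. In any basis, let
$w_i$ be the prefix of $X$ of length $i$, and put
$\delta_i=|\varphi(w_i)|-i$.
\begin{enumerate}
\item[(a)] If $\delta_i\to+\infty$, then $X$ is attracting and not
repelling.
\item[(b)] If $\Fix(\varphi)=\{1\}$, then $X$ is attracting or repelling.
\end{enumerate}
\end{lemma}

\begin{proof}
The numbers $k_i=|\varphi(w_i)|-B=i+\delta_i-B$ tend to infinity by
bounded steps. For large $i$, bounded cancellation and $\varphi(X)=X$ show
that $\varphi(w_i)=w_{k_i}z_i$ with $|z_i|=B$, and that every word
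beginning with $w_i$ is mapped to a word beginning with $w_{k_i}$.

(a) Here $k_i>i$ for large $i$. So if $W\ne X$ has a long enough common
prefix with $X$, then $\varphi(W)$ has a strictly longer one. Hence $X$ is
attracting. No backward orbit in $F_n$ can converge to $X$, since the
lengths of these common prefixes would eventually decrease along it. So
$X$ is not repelling.

(b) The elements $w_i^{-1}\varphi(w_i)$ are pairwise distinct, because
equality for indices $i$ and $j$ means that $w_jw_i^{-1}$ is fixed. For
large $i$ their lengths are at most $|k_i-i|+B$, so $|\delta_i|\to\infty$.
As $\delta_i$ moves by bounded steps, it tends to $+\infty$ or to
$-\infty$. In the first case (a) applies. In the second, the equation
$\varphi^{-1}(w_{k_i})=w_i\,\varphi^{-1}(z_i)^{-1}$ shows that
$|\varphi^{-1}(w_j)|-j\to+\infty$ along $j=k_i$. Since the $k_i$ have
bounded gaps, the same holds along all $j$, and (a) applies to
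$\varphi^{-1}$.
\end{proof}

\section{The irreducibility of $\alpha$}\label{irr}

We return to the basis $a_1,\dots,a_n$. Let $A\ne\{1\}$ be a free factor
of $F_n$. Its coset graph has an edge labelled $a_k$ from each coset $Ag$
to $Aga_k$. The closed paths at the vertex $A$ which spell the reduced
words of $A$ make up a subgraph $\Gamma$, the Stallings graph of $A$
\cite{St}. It is finite because $A$ is finitely generated; let $\nu$ be
its number of vertices. Every cyclically reduced word conjugate to an
element of $A$ labels a closed path in $\Gamma$.

The next lemma is a form of the usual product graph test for malnormality;
compare \cite[Theorem~9.10]{KM}.

\begin{lemma}\label{unique}
A reduced word of length at least $\nu^2$ labels at most one path in
$\Gamma$.
\end{lemma}

\begin{proof}
Two distinct paths with the same label are at distinct vertices at every
time. If their length is at least $\nu^2$, some pair of positions
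$(Ag,Ah)$ occurs twice. The subword read in between is a non-trivial
element of $g^{-1}Ag\cap h^{-1}Ah$. But free factors are malnormal, which
means that this intersection is trivial whenever $Ag\ne Ah$.
\end{proof}

\begin{proposition}\label{iwip}
If $\alpha^t(A)$ is conjugate to $A$ for some $t\ge1$, then $A=F_n$.
\end{proposition}

\begin{proof}
Take $1\ne w\in A$. By Proposition~\ref{forward} there is an $m$ such that
$\alpha^m(w^2)$ is $\alpha$--legal. Let $c$ be the cyclic reduction of
$\alpha^m(w)$. Then $cc$ is a subword of $\alpha^m(w^2)$, so it is
$\alpha$--legal. Hence every $\alpha^j(c)$ is obtained without
cancellation and is cyclically reduced. If $t$ divides $m+j$, this word is
conjugate into $A$, so it labels a closed path in $\Gamma$.

Inverting $w$ if necessary, we may assume that $c$ contains a positive
letter. Then $\alpha(c)$ contains $a_1$, so $\alpha^3(c)$ contains
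$\alpha^2(a_1)=p_n\,a_2p_2\cdots a_np_n$. In particular it contains
\begin{equation}\label{pairs}
a_ka_1\quad(k\ge2),\qquad a_na_2,\qquad a_ka_{k+1}\quad(k<n).
\end{equation}
Choose $\ell$ such that $2^\ell\ge\nu^2$ and $t$ divides $m+\ell+3$. Then
the $\alpha^\ell$--images of the words \eqref{pairs} all label paths in
$\Gamma$. By Lemma~\ref{unique}, each $\alpha^\ell(a_k)$ labels exactly
one path, say from $q_k$ to $r_k$. The three families in \eqref{pairs}
therefore give
\[
r_k=q_1\quad(k\ge2),\qquad r_n=q_2,\qquad r_k=q_{k+1}\quad(k<n).
\]
So all the $q_k$ and $r_k$ are one vertex $Ag$. Then $g^{-1}Ag$ contains
the basis $\alpha^\ell(a_1),\dots,\alpha^\ell(a_n)$, and $A=F_n$.
\end{proof}

\section{Conclusion of the proof, and remarks}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{iwip} and \eqref{fix}, $\alpha^t$ is iwip and has
trivial fixed subgroup.

Both $\alpha^t$ and $\beta^t$ at least double the length of positive and
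of negative words, each in its own basis. Moreover, a prefix $NR$ of $Z$
is mapped to the reduced product $\beta^t(N)\beta^t(R)$. So
Lemma~\ref{dich}(a) applies to $\alpha^t$ at the $2n-1$ points
$\alpha^\infty(y)$, and to $\beta^t$ at the $2n$ points $\beta^\infty(y)$
and $Z$. For $\alpha^t$, the points of the first list are thus attracting
and not repelling, while those of the second are repelling. In particular
the lists are disjoint.

Conversely, let $X\in\partial F_n$ be fixed by $\alpha^t$. By
Lemma~\ref{dich}(b), $X$ is the limit of $\alpha^{tm}(w)$ or of
$\beta^{tm}(w)$ as $m\to\infty$, where $w$ is a long enough prefix of $X$.
By Propositions \ref{forward} and \ref{backward}, $X$ is on one of the two
lists.
\end{proof}

\begin{remark}
All $4n-1$ points are written down in \cite{JL}, in other notation. What
is different here is the proof that there are no others. The proof also
shows that every non-trivial element converges to one of these points in
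each direction; for a general automorphism, convergence of orbits holds
after passing to a power, by Levitt and Lustig \cite{LL}. The first
paragraph of the proof of Proposition~\ref{iwip}, applied with $A=F_n$,
shows in addition that $\alpha$ has no non-trivial periodic conjugacy
class.
\end{remark}

\begin{remark}
Several of our devices come from train track theory, although none of its
theorems are used. Legal words, and the monotone count in Lemma~\ref{syl},
are modelled on the legal paths and the count of illegal turns of
\cite{BH}. The basis $b_1,\dots,b_n$ arises by folding the rose with
petals $x,a_2,\dots,a_n$, whose $\beta$--images all end with $x$. The list
\eqref{pairs} says that the Whitehead graph of $\alpha$ is connected,
which is the condition behind \cite[Proposition~2.4]{BFH} and the criteria
of \cite{JL,Pf,Ka,Mu}. Lemma~\ref{unique} takes the place of the arguments
with $\mathbb R$--trees, laminations and finite covers used there.
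\end{remark}

\begin{remark}
The hypothesis $n\ge3$ enters in Case~2 of Proposition~\ref{forward} and
in (B3). For $n=2$ one has $\beta(b_1)=db_1$, so $s$ is empty, and the
word $N=a_1a_2a_1^{-1}a_2^{-1}$ is fixed instead of growing into a new
point at infinity.
\end{remark}

\end{document}
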